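\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}

\title[Cyclic Points and Knuth's Conjecture on Stable Marriages]{On Cyclic Points in Proposal Tables and Knuth's Conjecture on Stable Marriages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Key words and phrases}: stable marriage, Gale--Shapley algorithm, cyclic point, multiset, bijection, uniform hashing}

\begin{document}

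\begin{abstract}
Suppose that $n$ women have fixed preferences and $n$ men have independent uniformly random ones. Knuth asked in 1976 whether the Gale--Shapley algorithm always makes at least $(n+1)H_n-n$ proposals on average, the value attained when all women agree. We prove that it does. For any number $k\leq n$ of men we obtain the sharp lower bound, an exact formula for the excess over it, and all cases of equality. The proof rests on a multiset-preserving bijection that trades cyclic points of a mapping for a condition on an initial segment of a word.
\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\dots,n\}$ and $H_n=1+\frac12+\dots+\frac1n$, with $H_0=0$. Fix $1\leq k\leq n$, and regard $[k]$ as a set of men and $[n]$ as a set of women. We work with the following objects:
\begin{itemize}
\item A \emph{priority profile} gives each woman $w$ a linear order $\succ_w$ on the men. Here $i\succ_w j$ means that she prefers $i$ to $j$.

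\item A \emph{list profile} $P=(P_1,\dots,P_k)$ gives each man $i$ a list $P_i$ of all the women, best first. There are $n!^k$ list profiles.

\item A \emph{matching} is an injection $\sigma\colon[k]\to[n]$. A pair $(i,w)$ \emph{blocks} $\sigma$ if $i$ prefers $w$ to $\sigma(i)$, and $w$ is unmatched or prefers $i$ to her husband. A matching with no blocking pair is \emph{stable}.

\item In the \emph{Gale--Shapley algorithm}, as long as some man is not engaged, one such man proposes to the next woman on his list. She is then engaged to the best man who has proposed to her so far. We let $r_i$ be the number of proposals made by man $i$, which is also the rank of his wife on his list, and put $X=r_1+\dots+r_k$.
\end{itemize}

It is classical \cite{GS1962,MW1970}, see also \cite[Chapter 1]{GI1989}, that the algorithm ends with all men engaged and that its output does not depend on which man is picked at each step. The output is the stable matching $\mu$ that every man likes at least as well as any other stable matching.

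The average-case analysis of the algorithm takes $k=n$, a fixed priority profile, and a uniformly random list profile. Wilson \cite{Wilson1972} proved that $\IE X\leq nH_n$ by a comparison with the coupon collector. Knuth \cite{Knuth1976} sharpened this to $(n-1)H_n+1$, and showed that the mean is $nH_n-o(n)$ when the priorities are uniformly random too. For more on that model, see Pittel \cite{Pittel1989} and Ashlagi, Kanoria, and Leshno \cite{AKL2017}. When all women have the same order, the algorithm reduces to uniform hashing and $\IE X=(n+1)H_n-n$. Among the research problems that close \cite{Knuth1976}, Knuth asked whether
\begin{equation}\label{eq:knuth}
\IE X\geq (n+1)H_n-n\qquad\text{for every priority profile.}
\end{equation}
He returned to this conjecture in \cite{Knuth1996}, where he proved bijectively that the same value is the mean rank sum in the Shapley--Scarf allocation problem. We know of no earlier proof of \eqref{eq:knuth}.

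We prove \eqref{eq:knuth} together with its analogue for every $k\leq n$. Section \ref{sec:tables} is purely combinatorial and treats \emph{proposal tables}, which record who proposed to whom. Section \ref{sec:marriage} contains the main result, Theorem \ref{thm:main}, which writes $\IE X$ as the hashing value plus an explicit nonnegative term. Section \ref{sec:acyclic} shows that this term vanishes exactly for the acyclic priority profiles of Ergin \cite{Ergin2002}. Section \ref{sec:aa} gives asymptotic consequences.

Our method shares the idea of a multiset-preserving rearrangement with the work of Buchanan, Burghart, Wagner, and Yin on cycles in mappings and parking functions \cite[Theorem 5 and Corollary 7]{BBWY2026}; rearrangements of this kind go back to Foata and Fuchs \cite{FF1970}. They fix the multiset of entries of a mapping and rearrange the entries so that the cyclic points become the \emph{terminal closers}, the letters of a maximal initial segment. They then count by permuting the entries on these points. Our argument for proposal tables has similar steps. The probability of a table depends only on its multiset of entries, and the table defines a mapping whose cyclic points are the men whom nobody envies. Inequality \eqref{eq:knuth} turns out to say that the ranks of the cyclic points have expected sum at most $n$. Since our entries are constrained by the women's orders, the bijection of \cite{BBWY2026} does not apply as it stands, and Section \ref{subsec:terminal} constructs the one we need.

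\section{Proposal tables}\label{sec:tables}
In this section the priority profile is fixed and nothing is random. All identities hold one multiset at a time.

\subsection{Cyclic points}
A \emph{table} is a sequence $T=(T_1,\dots,T_n)$ of possibly empty subsets of $[k]$ such that each man $i$ is the $\succ_w$-best element of $T_w$ for exactly one woman $w$. We call her the \emph{wife} of $i$ and denote her by $\sigma_T(i)$. The other elements of $T_w$ are said to be \emph{rejected} by $w$. Define a mapping $f_T\colon[k]\to[k]$ by
\[
f_T(i)=\begin{cases}
\text{the $\succ_w$-best element of } T_w\setminus\{i\} & \text{if } T_w\neq\{i\},\\
i & \text{if } T_w=\{i\},
\end{cases}
\qquad\text{where } w=\sigma_T(i).
\]
Let $G_T$ be the digraph with edges $i\to f_T(i)$. We call $T$ a \emph{proposal table} if every cycle of $G_T$ is a loop; Lemma \ref{lm:law} will justify the name. The set of \emph{cyclic points} of a proposal table is thus
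\[
C(T)=\{i : T_{\sigma_T(i)}=\{i\}\}.
\]
The \emph{orbit} $O_T(j)=\{j,f_T(j),f_T^2(j),\dots\}$ of any man is then the vertex set of a directed path ending at a cyclic point.

A \emph{marked table} is a pair $(T,B)$, where $T$ is a proposal table and $B$ is a nonempty set of men. Its \emph{content} is the multiset in which each man occurs once for each of the sets $T_1,\dots,T_n,B$ that contains him. Let $\cT_M$ denote the set of marked tables with content $M$.

A marked table induces a mapping on $B$: send $j$ to the next element of $B$ on his orbit, or to himself if there is none. The cyclic points of this mapping form the set
\[
C(T,B)=\{j\in B : O_T(j)\cap B=\{j\}\}.
\]
The last element of $B$ on an orbit belongs to $C(T,B)$, so
\begin{equation}\label{eq:reach}
O_T(j)\cap C(T,B)\neq\varnothing\qquad\text{for all } j\in B.
\end{equation}
We call $i\in C(T,B)$ \emph{movable} if his wife strictly prefers every man in $B$ to every man she has rejected. In particular, she has rejected no man in $B$. Let $D(T,B)$ be the set of movable men. They can be permuted freely among their wives.

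\begin{lemma}\label{lm:permute}
Let $(T,B)\in\cT_M$, and let $\pi$ be a permutation of $D=D(T,B)$. Form $T^\pi$ from $T$ by replacing $i$ with $\pi(i)$ in $T_{\sigma_T(i)}$, for each $i\in D$. Then
\[
(T^\pi,B)\in\cT_M,\qquad C(T^\pi,B)=C(T,B),\qquad D(T^\pi,B)=D.
\]
\end{lemma}

\begin{proof}
For $i\in D$, the woman $\sigma_T(i)$ prefers $\pi(i)\in B$ to all the men she has rejected. Hence $T^\pi$ is a table in which she is the wife of $\pi(i)$. Every woman rejects the same men as before, the content is unchanged, and $f_{T^\pi}$ agrees with $f_T$ outside $D$.

Let $i\in D$. If $f_T(i)=i$, then $f_{T^\pi}$ fixes $\pi(i)$. Otherwise $f_{T^\pi}(\pi(i))=f_T(i)$. In that case the orbit of $f_T(i)$ in $T$ is $O_T(i)\setminus\{i\}$, which avoids $B$ and is therefore also his orbit in $T^\pi$. In both cases $\pi(i)$ lies on no cycle of length at least $2$, and his new orbit meets $B$ only in himself. Cycles of $G_{T^\pi}$ that avoid $D$ are cycles of $G_T$. So $T^\pi$ is a proposal table and $D\subseteq C(T^\pi,B)$.

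For $j\in B\setminus D$, the path from $j$ is unchanged up to its first visit to $B\setminus\{j\}$, and entirely unchanged if there is no such visit. This gives $C(T^\pi,B)=C(T,B)$. Finally, the men outside $D$ keep their wives, and the men in $D$ have the same set of wives as before. Hence $D(T^\pi,B)=D$.
\end{proof}

\subsection{Terminal points}\label{subsec:terminal}
A \emph{terminal point} of a marked table $(T,B)$ is a movable man whom his wife ranks last among the elements of $C(T,B)$. The next theorem is our counterpart of the correspondence between cyclic points and terminal closers.

\begin{theorem}\label{thm:bijection}
For every multiset $M$ and every man $i$, the marked tables $(T,B)\in\cT_M$ with $i\in B\cap C(T)$ are in bijection with the marked tables $(T',B')\in\cT_M$ that have $i$ as a terminal point.
\end{theorem}

\begin{proof}
Let $i\in B\cap C(T)$ and $w=\sigma_T(i)$, so that $T_w=\{i\}$. Write $B$ as a word $b_1\succ_w b_2\succ_w\dots\succ_w b_m$, and let $s$ be the position of $i$. We obtain $(T',B')$ in two steps.
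\begin{enumerate}
\item\label{item:cut} Let $t\in\{s,\dots,m\}$ be maximal such that $O_T(b_u)$ meets $\{b_1,\dots,b_{u-1}\}$ for every $u$ with $s<u\leq t$.
\item Keep the initial segment $B'=\{b_1,\dots,b_t\}$, and give the rest of the word to $w$ by setting $T'_w=\{i,b_{t+1},\dots,b_m\}$. All other sets of $T$ stay the same.
\end{enumerate}

The content has not changed. As $i$ is the best man in $T'_w$, the sequence $T'$ is a table. If $t=m$, then $T'=T$. If $t<m$, then $G_{T'}$ arises from $G_T$ by replacing the loop at $i$ with the edge $i\to b_{t+1}$. By the maximality of $t$, the orbit $O_T(b_{t+1})$ avoids $B'$, and in particular it avoids $i$. So no cycle is created, and an orbit can only grow by the vertices of $O_T(b_{t+1})$. In either case $(T',B')\in\cT_M$ and
\begin{equation}\label{eq:orbits}
O_{T'}(j)\cap B'=O_T(j)\cap B'\qquad\text{for all } j\in[k].
\end{equation}
By \eqref{eq:orbits} and step \ref{item:cut}, the set $C(T',B')$ contains $i=b_s$ but none of $b_{s+1},\dots,b_t$. Moreover, $w$ prefers all of $B'$ to the rejected men $b_{t+1},\dots,b_m$. Thus $i$ is a terminal point of $(T',B')$. The map is injective, because $(T,B)$ is recovered by moving the men rejected by the wife of $i$ back to the marked set.

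For surjectivity, let $i$ be a terminal point of an arbitrary $(T',B')\in\cT_M$. Put $w=\sigma_{T'}(i)$ and $A=T'_w\setminus\{i\}$. Let $B=B'\cup A$, and let $T$ be $T'$ with $T'_w$ replaced by $\{i\}$. Since $i$ is movable, $A$ is disjoint from $B'$, so the content is still $M$. In the digraph, the edge leaving $i$ has become a loop and nothing else has changed. Hence $(T,B)\in\cT_M$ and $i\in B\cap C(T)$.

We apply the construction to $(T,B)$. Since $i$ is movable, $B'$ is an initial segment $\{b_1,\dots,b_{t'}\}$ of the word, with $t'\geq s$, and we must show that $t=t'$. If $A\neq\varnothing$, then $b_{t'+1}=f_{T'}(i)$. His orbit in $T'$ avoids $B'$, because $i\in C(T',B')$, and so it is also his orbit in $T$. It follows that $t\leq t'$ and that \eqref{eq:orbits} holds. Both statements are trivial if $A=\varnothing$. Now let $s<u\leq t'$. By \eqref{eq:reach} and \eqref{eq:orbits}, the orbit $O_T(b_u)$ contains an element of $C(T',B')$. As $i$ is terminal, this element is one of $b_1,\dots,b_s$. Therefore $t\geq t'$.
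\end{proof}

\begin{example}\label{ex:bijection}
Take $k=n=6$. Suppose that each woman $w\geq2$ ranks man $w$ first, and that woman $1$ has the order $4\succ1\succ3\succ5\succ2\succ6$. Let
\[
T=(\{1\},\{2,1\},\{3,4\},\{4\},\{5,6\},\{6\}),\qquad B=\{1,2,3,4,5\},\qquad i=1.
\]
The word is $(4,1,3,5,2)$. The orbit of $3$ contains the earlier letter $4$, while the orbit of $5$ contains no earlier letter. So $B'=\{4,1,3\}$ and $T'_1=\{1,5,2\}$; see Figure \ref{fig:bijection}. We have $C(T',B')=\{4,1\}$, and $1$ is a terminal point.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
 man/.style={circle,draw,minimum size=.6cm,inner sep=1pt},
 markedman/.style={man,fill=black!20}]
\node[markedman] (a1) at (0,0) {$1$};
\node[markedman] (a2) at (0,1.2) {$2$};
\node[markedman] (a4) at (1.3,0) {$4$};
\node[markedman] (a3) at (1.3,1.2) {$3$};
\node[man] (a6) at (2.6,0) {$6$};
\node[markedman] (a5) at (2.6,1.2) {$5$};
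\draw[->] (a2) -- (a1);
\draw[->] (a3) -- (a4);
\draw[->] (a5) -- (a6);
\node at (4.1,.6) {$\longmapsto$};
\node[markedman] (b4) at (5.6,0) {$4$};
\node[markedman] (b3) at (5.6,1.2) {$3$};
\node[man] (b2) at (6.9,1.2) {$2$};
\node[markedman] (b1) at (8.2,1.2) {$1$};
\node[man] (b5) at (9.5,1.2) {$5$};
\node[man] (b6) at (9.5,0) {$6$};
\draw[->] (b3) -- (b4);
\draw[->] (b2) -- (b1);
\draw[->] (b1) -- (b5);
\draw[->] (b5) -- (b6);
\foreach \x in {a1,a4,a6,b4,b6}
  \draw[->] (\x) to [out=230,in=310,looseness=6] (\x);
\end{tikzpicture}
\caption{The digraphs $G_T$ and $G_{T'}$ of Example \ref{ex:bijection}, with the marked sets $B$ and $B'$ shaded.}
\label{fig:bijection}
\end{figure}

We define the \emph{defect} $\delta(T,B)\in[0,1]$ of a marked table as follows. If $D(T,B)$ is empty, then $\delta(T,B)=1$. Otherwise consider the wives of the movable men, and let $\delta(T,B)$ be the fraction of them whose least preferred element of $C(T,B)$ is not movable.

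\begin{corollary}\label{cor:count}
For every multiset $M$,
\[
\sum_{(T,B)\in\cT_M}|B\cap C(T)|=\sum_{(T,B)\in\cT_M}\bigl(1-\delta(T,B)\bigr).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:bijection}, the left-hand side is the total number of terminal points of the marked tables in $\cT_M$. Those with no movable man contribute nothing to this number or to the right-hand side. By Lemma \ref{lm:permute}, the others split into classes $\{(T^\pi,B)\}_\pi$ of size $d!$, where $d=|D(T,B)|$. The sets $C(T,B)$ and $D(T,B)$, and the set of the $d$ wives of the movable men, are constant on a class. Hence so is $\delta$.

Take one of these $d$ women, and let $c$ be her least preferred element of $C(T,B)$. She is the wife of $c$ in $(d-1)!$ members of the class if $c$ is movable, and in none otherwise. So the class has $d(1-\delta)\cdot(d-1)!=d!\,(1-\delta)$ terminal points in total.
\end{proof}

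\section{Stable marriages}\label{sec:marriage}
From now on the list profile is uniformly random. Let $\bT_w$ be the set of men who propose to $w$ in the Gale--Shapley algorithm, and let $\bT=(\bT_1,\dots,\bT_n)$. We show in Lemma \ref{lm:law} that $\bT$ is a proposal table. Given $\bT$, form a random set $\bB$ by including each man $i$ independently with probability $r_i/(n+1)$. One may picture $\bB$ as the set of men who prefer an additional, unavailable woman to their wives. We set $\delta(T,\varnothing)=0$.

\begin{theorem}\label{thm:main}
For all $1\leq k\leq n$ and every priority profile,
\[
\IE X=(n+1)(H_{n+1}-H_{n-k+1})+\frac{n+1}{n-k+1}\,\IE\,\delta(\bT,\bB).
\]
In particular,
\begin{equation}\label{eq:bound}
\IE X\geq(n+1)(H_{n+1}-H_{n-k+1}),
\end{equation}
which for $k=n$ is Knuth's inequality $\IE X\geq(n+1)H_n-n$.
\end{theorem}

\begin{remark}
If all women have the same order, then the $j$th man in that order marries his favourite among $n-j+1$ remaining women. His expected rank is $(n+1)/(n-j+2)$. Summing over $j$ gives equality in \eqref{eq:bound}, so the bound is sharp for all $k$ and $n$.
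\end{remark}

We first find the distribution of $\bT$. The link between cycles and optimality used here is the standard theory of rotations, due to Irving and Leather \cite{IL1986}. We include the short argument.

\begin{lemma}\label{lm:law}
The table $\bT$ is always a proposal table. If $T$ is a proposal table in which man $i$ occurs $m_i$ times, then
\[
\IP(\bT=T)=\prod_{i=1}^k\frac{(m_i-1)!\,(n-m_i)!}{n!}.
\]
\end{lemma}

\begin{proof}
Call a list profile $P$ \emph{compatible} with a table $T$ if, for every $i$, the list $P_i$ begins with the women who reject $i$ in $T$, in any order, followed by $\sigma_T(i)$. The displayed product is the probability of compatibility. The algorithm produces a compatible table whose matching is $\mu$, and a compatible table is determined by $P$ and its matching. So it suffices to prove, for compatible $P$ and $T$, that $\sigma=\sigma_T$ equals $\mu$ if and only if all cycles of $G_T$ are loops.

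A man $j$ prefers $w$ to $\sigma(j)$ exactly when $w$ rejects him in $T$. In particular, $\sigma$ is stable.

Suppose that $G_T$ has a cycle $Z$ of length at least $2$. Define a matching $\sigma'$ by $\sigma'(f_T(i))=\sigma(i)$ for $i\in Z$, and $\sigma'=\sigma$ outside $Z$. The men in $Z$ strictly prefer $\sigma'$ to $\sigma$. If a man $j$ prefers $w$ to $\sigma'(j)$, then $w$ rejects him in $T$, and he is not her husband under $\sigma'$. That husband is the best or second best element of $T_w$, so she prefers him to $j$. Thus $\sigma'$ is stable, and $\sigma\neq\mu$.

Conversely, suppose that $S=\{i:\mu(i)\neq\sigma(i)\}$ is nonempty. Each $i\in S$ prefers $\mu(i)$ to $\sigma(i)$, so $\mu(i)$ rejects him in $T$. She therefore has a different husband under $\sigma$, who must lie in $S$. Hence $\mu(S)=\sigma(S)$. Now take $j\in S$ and write $w=\sigma(j)=\mu(i)$ with $i\in S$. Since $w$ rejects $i$, the man $\ell=f_T(j)$ differs from $j$, and either $\ell=i$ or $\ell\succ_w i$. If $\ell\notin S$, then $\ell\succ_w i$ and $\ell$ prefers $w$ to $\sigma(\ell)=\mu(\ell)$, so $(\ell,w)$ would block $\mu$. Thus $f_T$ maps $S$ into itself without fixed points, and $G_T$ has a cycle of length at least $2$.
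\end{proof}

In the next two proofs we reveal each entry of a list only when it is used. A woman is \emph{untouched} if she has not yet received a proposal. Given the past, the $h$th proposal of a man is uniform among the $n-h+1$ women he has not tried, and these include all untouched women. The following lemma is a form of Wilson's coupon collector argument \cite{Wilson1972}.

\begin{lemma}\label{lm:coupon}
The set of women who receive a proposal is a uniformly random $k$-subset of $[n]$, and
\[
\sum_{i=1}^k\sum_{h=1}^n\frac{\IP(r_i\geq h)}{n-h+1}=H_n-H_{n-k}.
\]
\end{lemma}

\begin{proof}
Let the unengaged man with the smallest label propose at each step. Exactly $k$ women are touched in the end. At each step all untouched women are equally likely to receive the proposal, which gives the first claim.

Give the $h$th proposal of any man the weight $1/(n-h+1)$, so that the double sum is the expected total weight. When $j$ women are untouched, the conditional probability that the next proposal reaches one of them is $j$ times its weight. For each $j\in\{n-k+1,\dots,n\}$ this happens exactly once. So the proposals made while $j$ women are untouched have expected total weight $1/j$, and we sum over $j$.
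\end{proof}

We can now express $\IE X$ through the cyclic points alone.

\begin{proposition}\label{pr:cyclic}
We have $\IE|C(\bT)|=(n-k+1)(H_n-H_{n-k})$ and
\[
\IE X=(n+1)(H_n-H_{n-k})-\frac{1}{n-k+1}\,\IE\sum_{i\in C(\bT)}r_i.
\]
\end{proposition}

\begin{proof}
Fix $i\in[k]$ and $h\in[n]$. Run the algorithm as before, except that the $h$th proposal of man $i$ is postponed until no other proposal is possible. This does not change $\bT$. We have $r_i\geq h$ exactly when the run reaches a state in which the other $k-1$ men are engaged and $i$ is about to make his $h$th proposal. In this state $n-k+1$ women are untouched.

If $i$ proposes to an untouched woman, the algorithm stops with $r_i=h$ and $i\in C(\bT)$. Otherwise he proposes to a woman who has had another suitor, so $r_i>h$ or $i\notin C(\bT)$. Therefore
\begin{equation}\label{eq:postpone}
\IP\bigl(r_i=h,\ i\in C(\bT)\bigr)=\frac{n-k+1}{n-h+1}\,\IP(r_i\geq h).
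\end{equation}
Summing over $i$ and $h$ and using Lemma \ref{lm:coupon} gives the first formula. If we multiply \eqref{eq:postpone} by $n+1-h$ before summing, we get
\[
(n+1)\,\IE|C(\bT)|-\IE\sum_{i\in C(\bT)}r_i=(n-k+1)\,\IE X,
\]
which is the second.
\end{proof}

\begin{remark}
For $k=n$, the first formula says that on average $H_n$ men are envied by nobody. For random markets this was observed by Ortega, Ziegler, Arribillaga, and Zhao \cite{OZAZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $g(m)=(m-1)!\,(n+1-m)!/(n+1)!$. For $1\leq r\leq n$,
\[
\frac{(r-1)!\,(n-r)!}{n!}\cdot\frac{n+1-r}{n+1}=g(r),\qquad
\frac{(r-1)!\,(n-r)!}{n!}\cdot\frac{r}{n+1}=g(r+1).
\]
So Lemma \ref{lm:law} shows that for every proposal table $T$ and every $B\subseteq[k]$,
\begin{equation}\label{eq:joint}
\IP(\bT=T,\ \bB=B)=\prod_{i=1}^k g(m_i),
\end{equation}
where $m_i$ now counts the sets among $T_1,\dots,T_n,B$ that contain $i$. This probability is constant on each $\cT_M$. Multiplying Corollary \ref{cor:count} by it and summing over $M$, we obtain
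\begin{equation}\label{eq:average}
\frac1{n+1}\,\IE\sum_{i\in C(\bT)}r_i=\IE|\bB\cap C(\bT)|=\IP(\bB\neq\varnothing)-\IE\,\delta(\bT,\bB).
\end{equation}

To find $\IP(\bB=\varnothing)$, add a woman $n+1$ with an arbitrary order. The proposal tables of the larger market with $T_{n+1}=\varnothing$ are exactly the proposal tables of the original market. By Lemma \ref{lm:law} for the larger market, their probabilities are given by \eqref{eq:joint} with $B=\varnothing$. Thus $\IP(\bB=\varnothing)$ is the probability that the new woman receives no proposal, and Lemma \ref{lm:coupon} yields $\IP(\bB\neq\varnothing)=k/(n+1)$.

Substituting \eqref{eq:average} into Proposition \ref{pr:cyclic} now gives
\[
\IE X=(n+1)(H_n-H_{n-k})-\frac{k}{n-k+1}+\frac{n+1}{n-k+1}\,\IE\,\delta(\bT,\bB).
\]
Since $-k/(n-k+1)=1-(n+1)/(n-k+1)$, the first two terms add up to $(n+1)(H_{n+1}-H_{n-k+1})$.
\end{proof}

\section{Acyclic priority profiles}\label{sec:acyclic}
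In this section we determine when \eqref{eq:bound} is an equality. Following Ergin \cite{Ergin2002}, a priority profile is \emph{acyclic} if there are no women $v,w$ and men $a,b,c$ such that
\begin{equation}\label{eq:ergin}
a\succ_v b\succ_v c\qquad\text{and}\qquad c\succ_w a.
\end{equation}

\begin{theorem}\label{thm:equality}
Equality holds in \eqref{eq:bound} if and only if the priority profile is acyclic.
\end{theorem}

\begin{remark}
The ``if'' part can also be deduced from Ergin's results and Bade's equivalence theorem for random serial dictatorship \cite{Bade2020}. We prove both parts directly from the defect.
\end{remark}

We use a familiar description of acyclic profiles.

\begin{lemma}\label{lm:blocks}
If the priority profile is acyclic, then the men can be partitioned into blocks of size $1$ or $2$ such that each block is an interval in every woman's order, and all women order the blocks in the same way.
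\end{lemma}

\begin{proof}
Call a pair of men \emph{disputed} if two women order it differently. By acyclicity, a disputed pair is adjacent in every order. Suppose that two distinct pairs $\{a,b\}$ and $\{b,c\}$ are disputed. Then $b$ lies between $a$ and $c$ in every order. Two women who disagree on $\{a,b\}$ thus disagree on the nonadjacent pair $\{a,c\}$, which is impossible. So the disputed pairs are disjoint, and we take them and the remaining single men as blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
By \eqref{eq:joint}, every marked table has positive probability. By Theorem \ref{thm:main}, equality therefore holds if and only if every marked table has defect $0$.

Suppose that the profile is acyclic, and let $(T,B)$ be a marked table. The mapping $f_T$ never sends a man to a better block. Let $j$ be an element of $C(T,B)$ in the worst block that meets $C(T,B)$. We claim that $j$ is movable.

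If not, his wife $v$ has rejected someone, and she ranks $\ell=f_T(j)$ at least as high as some $c\in B$. Since $j\in C(T,B)$, we have $\ell\notin B$, so $j\succ_v\ell\succ_v c$. Blocks have at most two elements, so $c$ lies in a strictly worse block than $j$. The same is then true of the whole orbit of $c$, which meets $C(T,B)$ by \eqref{eq:reach}. This contradicts the choice of $j$ and proves the claim. It follows that every woman's least preferred element of $C(T,B)$ is movable, and $\delta(T,B)=0$.

Suppose instead that \eqref{eq:ergin} holds, so that $v\neq w$. Put $T_v=\{a,b\}$ and $T_w=\{c,a\}$. Place each of the $k-2$ men other than $a$ and $c$ alone with a different one of the other $n-2$ women, and leave the remaining sets empty. The only edges of $G_T$ besides loops are $c\to a\to b$, so $T$ is a proposal table. For $B=\{a,c\}$ we have $C(T,B)=\{a\}$. The man $a$ is not movable, because $v$ prefers the rejected man $b$ to $c$. Hence $\delta(T,B)=1$.
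\end{proof}

In school choice, priorities are often drawn by lottery. One may use a single lottery for all schools or an independent lottery for each; see Ashlagi and Nikzad \cite{AN2020} for an asymptotic comparison. Conditioning on the priorities gives an exact comparison of mean ranks when each school has one seat.

\begin{corollary}
Let $k\leq n$. Among all distributions of the priority profile that are independent of the list profile, a single uniformly random order shared by all women minimizes $\IE X$. For $k\geq3$, independent uniformly random orders give a strictly larger value.
\end{corollary}

For three men the expected defect has a closed form.

\begin{proposition}\label{pr:three}
Let $k=3\leq n$. Let $N$ be the number of unordered pairs of women who disagree on at least two of the three pairs of men. Then
\[
\IE X=(n+1)(H_{n+1}-H_{n-2})+\frac{2N}{n^2(n-1)^3}.
\]
\end{proposition}

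\begin{proof}
If $\delta(T,B)>0$, then some $a\in C(T,B)$ is not movable. Let $v$ be his wife. As in the previous proof, $b=f_T(a)$ lies outside $B$, and $a\succ_v b\succ_v c$ for some $c\in B$. So $B=\{a,c\}$, and $b$ is a cyclic point of $T$, since the orbit of $a$ avoids $c$. Let $w$ be the wife of $c$. If $a\succ_w c$, then $T_w\subseteq\{c,b\}$, the man $c$ is a terminal point, and $\delta=0$. If $c\succ_w a$, then $\delta=1$, whether or not $c$ is movable.

Thus $\IE\,\delta(\bT,\bB)$ is the probability of a union of events $E_{v,w}$, one for each ordered pair $(v,w)$ satisfying \eqref{eq:ergin}. Here $E_{v,w}$ says that $\mu(a)=v$, $\mu(c)=w$, $b\in\bT_v\cap C(\bT)$, and $\bB=\{a,c\}$. Every table of this form is a proposal table. Events belonging to different unordered pairs $\{v,w\}$ are disjoint.

We evaluate these events with \eqref{eq:joint}. There are $n-2$ choices for the wife of $b$. The man $a$ occurs in $T_v$, in $B$, and possibly in $T_w$, so he contributes the factor $g(2)+g(3)=1/(n(n-1))$. The same holds for $c$. It remains to consider the middle man $b$.

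If $v$ and $w$ have the orders $abc$ and $cba$, then in $E_{v,w}\cup E_{w,v}$ he is rejected by at least one of them, which contributes $2g(2)+g(3)$. Otherwise we may name the women and men so that the orders are $abc$ and $cab$. Then $E_{v,w}$ and $E_{w,v}$ are disjoint, and their middle men contribute $g(2)+g(3)$ and $g(2)$ respectively. In both cases the total is $2g(2)+g(3)=2/(n^2-1)$. Hence
\[
\IE\,\delta(\bT,\bB)=N\cdot\frac{n-2}{n^2(n-1)^2}\cdot\frac{2}{n^2-1},
\]
and Theorem \ref{thm:main} completes the proof.
\end{proof}

\begin{example}\label{ex:three}
Take $k=n=3$. Then $\IE X=13/3+N/36$. The minimum is $13/3=4H_3-3$, and the maximum $53/12$ is attained by the orders $123$, $231$, $312$.
\end{example}

\section{Asymptotic analysis}\label{sec:aa}
Throughout this section $k=n$, and $\gamma$ denotes Euler's constant. Together with Wilson's upper bound, Theorem \ref{thm:main} confines $\IE X$ to an interval of length less than $n$.

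\begin{corollary}
As $n\to\infty$, uniformly over all priority profiles,
\[
\gamma-1-o(1)\leq\frac{\IE X-n\log n}{n}\leq\gamma+o(1).
\]
\end{corollary}

\begin{proof}
Since $r_i\geq1$, Proposition \ref{pr:cyclic} recovers the bound $\IE X\leq nH_n$. Combine this with \eqref{eq:knuth} and $H_n=\log n+\gamma+O(1/n)$.
\end{proof}

The constant $\gamma-1$ is attained by acyclic profiles, and $\gamma$ cannot be lowered, by Knuth's result for random priorities \cite{Knuth1976}. Our last result shows that disagreement over just three men can already change the linear term.

\begin{proposition}
Let $n\geq3$. Suppose that all women put the same $n-3$ men first, in the same order. Let $\rho$ be the fraction of unordered pairs of women who disagree on at least two pairs among the last three men. Then
\[
\IE X=(n+1)H_n-n+\frac{(n+1)\rho}{48}.
\]
\end{proposition}

\begin{proof}
Let the first $n-3$ men propose first. By Lemma \ref{lm:coupon}, they leave a uniformly random set $W$ of three women untouched. The last three men are rejected by all women outside $W$. So they are matched as in the market on $W$ with the induced lists, which are independent and uniform given $W$. The expected number of pairs in $W$ counted by $N$ is $3\rho$. By Example \ref{ex:three}, the expected rank sum in the small market is $13/3+\rho/12$.

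Given $W$, the set of positions that $W$ occupies in the list of one of the last three men is a uniform $3$-subset of $[n]$, independent of the induced lists. Its $j$th smallest element has mean $j(n+1)/4$. The last three men therefore contribute $(13/3+\rho/12)(n+1)/4$ to $\IE X$. The contribution of the other men does not depend on how the last three are ordered, and $\IE X=(n+1)H_n-n$ when all women agree. The formula follows.
\end{proof}

\end{document}
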